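\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\VTr}{\underline{\mathrm{Tr}}\,}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\title[The Peierls model on the square lattice]{Ground states and critical temperature in the Peierls model on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

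\begin{abstract}
We study the half-filled Peierls model on the square lattice. Ono and Hamano proposed, on numerical grounds, that its ground states are modulated along a single diagonal and are infinitely degenerate. We prove this for a soft lattice, where we find all periodic minimizers. We disprove it for a rigid lattice: as the rigidity grows, such distortions realize a vanishing fraction of the possible gain of energy, and so do the distortions of any fixed period. We also find the exact exponential rates at which this gain and the critical temperature decay with the rigidity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A half-filled chain of atoms lowers its energy by alternating strong and weak bonds. Kennedy and Lieb~\cite{KL} proved that no other distortion does better. Their idea is to express the electronic energy through the trace of a concave function of the square of the Hamiltonian, and to compare this square with a translation invariant operator. Gontier, Kouande and S\'er\'e~\cite{GKS} carried the idea to positive temperature, and found a critical temperature of order $\re^{-\pi\mu/4}$ for a chain of large rigidity $\mu$. On the honeycomb lattice, too, a small period is enough to reach the minimum~\cite{FL,GRS}.

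On the square lattice, the optimal distortion has been disputed since the 1980s. Here we identify it when the rigidity is small, and we show that none of the patterns recalled below is optimal when the rigidity is large. In particular, the periodicity theorem of Kennedy and Lieb has no analogue on this lattice. We first describe the model and the earlier work.

\subsection{The Peierls model on the square lattice}

A \emph{configuration} $t$ assigns an amplitude $t_e\ge0$ to each nearest-neighbour bond $e$ of $\Z^2$. It is \emph{$P$-periodic} if it is invariant under $P\Z^2$. All our configurations are periodic, with an arbitrary period. The electrons have the Hamiltonian $T=T(t)$ on $\ell^2(\Z^2)$, where $T_{xy}=t_{xy}$ if $xy$ is a bond and $T_{xy}=0$ otherwise. We set $T_0:=T(1)$, and we write $\av{\cdot}$ for the average over bonds and $\VTr$ for the trace per site.

Each bond has the elastic energy $\frac\mu2(t_e-1)^2$. After minimization over the electronic state (see~\cite[Lemma 1.1]{GKS}), the free energy per site at temperature $\theta\ge0$ is
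\begin{equation}\label{eq:F}
\boxed{\cF_\theta(t):=\mu\av{(t-1)^2}-\VTr h_\theta(T^2),}\qquad
h_\theta(y):=2\theta\ln\Big(2\cosh\frac{\sqrt y}{2\theta}\Big),\quad h_0(y):=\sqrt y .
\end{equation}
We study
\[
\boxed{f_\theta:=\inf\{\cF_\theta(t),\ t\text{ periodic}\}.}
\]
We denote by $f_\theta^{\rm u}$ the minimum over constant configurations, and by $f_\theta^{(P)}$ the minimum over $P$-periodic ones. Two kinds of ground states have been put forward.

\medskip
\underline{Patterns of period two.} Tang and Hirsch~\cite{TH} and Mazumdar~\cite{M} argued for two different distortions with wave vector $(\pi,\pi)$.

\medskip
\underline{Multimode patterns.} Ono and Hamano~\cite{OH,HO} minimized the energy numerically and found lower states. These contain many wave vectors, all parallel to $(\pi,\pi)$, and appear to be infinitely degenerate; see also~\cite{CO}. Accordingly, we call $t$ \emph{diagonal} if it is invariant under translation by $(1,-1)$ or by $(1,1)$, and we denote by $f_0^{\rm diag}$ the infimum of $\cF_0$ over such $t$.

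\medskip
The problem is described as open in~\cite{Y}, and the controversy is reviewed in~\cite{X,GHA}. Simulations with \emph{quantum} phonons on small lattices favour period two~\cite{X}. We know of no rigorous result on the minimizers of~\eqref{eq:F}. The reflection positivity argument of~\cite{LN,FL} does not apply, because on the square lattice it produces a flux $\pi$ through the plaquettes~\cite{L}.

\subsection{Soft and rigid lattices, main results}

A \emph{staircase} is the set of bonds joining two consecutive lines $x_1+x_2=n$ and $x_1+x_2=n+1$, or two consecutive lines of the other diagonal direction. To build a \emph{staircase covering}, fix a direction and a parity of $n$. In each of the corresponding staircases, independently, select either all the horizontal bonds or all the vertical ones. Every site then lies in exactly one selected bond.

Our first theorem confirms the picture of Ono and Hamano for a soft lattice.

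\begin{theorem}\label{th:soft}
There is $\mu_0>0$ such that, for $0<\mu\le\mu_0$, there are numbers $t_{\rm s}=2/\mu+1+O(\mu)$ and $t_{\rm w}=2+O(\mu)$ with the following property. A periodic configuration $t$ satisfies $\cF_0(t)=f_0$ if and only if $t=t_{\rm s}$ on a staircase covering and $t=t_{\rm w}$ on all other bonds.
\end{theorem}

So all these minimizers are diagonal, and there are infinitely many of them. The proof, in Section~\ref{sec:soft}, combines an exact degeneracy with a count of defects. The situation is different for a rigid lattice.

\begin{theorem}\label{th:rigid}
There are positive constants $\mu_1,c,C$ and $(C_P)_{P\ge1}$ such that, for all $\mu\ge\mu_1$,
\begin{equation}\label{eq:gain}
c\,\mu\,\re^{-\pi^2\mu/4}\le f_0^{\rm u}-f_0\le \re^{C\ln^2\mu}\,\re^{-\pi^2\mu/4},
\end{equation}
whereas
\begin{equation}\label{eq:restricted}
f_0^{\rm u}-f_0^{\rm diag}\le C\re^{-\pi^2\mu/4}
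\qquad\text{and}\qquad
f_0^{\rm u}-f_0^{(P)}\le C_P\,\re^{-\pi^2\mu/4}.
\end{equation}
In particular, for each $P$ and all large enough $\mu$, no diagonal configuration and no $P$-periodic configuration is a minimizer.
\end{theorem}

The factor $\mu$ in~\eqref{eq:gain} comes from the saddle points of the dispersion relation. Near such a point, the dispersion is almost invariant under hyperbolic rotations. One unstable wave therefore comes with about $\mu$ rotated copies, and their gains add up. Modulated instabilities near saddle points were studied in linear response, for other models, in~\cite{HM}.

Finally, we locate the critical temperature.

\begin{theorem}\label{th:temp}
There are $\mu_1,c,C>0$ such that, for all $\mu\ge\mu_1$:
\begin{itemize}
\item if $\theta\le c\,\re^{-\pi^2\mu/8}$, then $f_\theta<f_\theta^{\rm u}$;
\item if $\theta\ge\re^{C\ln^2\mu}\,\re^{-\pi^2\mu/8}$, then $\cF_\theta(t)>f_\theta^{\rm u}$ for every non-constant periodic $t$.
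\end{itemize}
\end{theorem}

Thus every transition between a uniform and a distorted lattice takes place at a temperature $\theta_c$ with $\ln\theta_c=-\pi^2\mu/8+O(\ln^2\mu)$.

Theorems~\ref{th:rigid} and~\ref{th:temp} are proved in Section~\ref{sec:rigid}. The lower bounds on the energy use concavity in $T^2$, as in~\cite{KL,GKS}. In two dimensions, the tangent at the translation invariant operator $T_0^2$ loses a logarithm. We recover it by rotating the tangent point by a unitary operator on each staircase.

Our results leave some questions open. We do not identify the minimizers for intermediate or large $\mu$, we do not close the gap between the prefactors in~\eqref{eq:gain}, and we do not show that the transition temperature is unique.

Two elementary facts will be used repeatedly. The function $x\mapsto h_\theta(x^2)$ is $1$-Lipschitz, so the electronic energy of a period cell is $2$-Lipschitz in each $t_e$. Hence any minimizer among $P$-periodic configurations, or among constant ones, satisfies
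\begin{equation}\label{eq:apriori}
|t_e-1|\le 2/\mu .
\end{equation}
Next, if $t=W(1+v)$ with $W>0$ and $\av v=0$, then
\begin{equation}\label{eq:scaling}
\cF_\theta(t)-\cF_\theta(W)=W\Big\{\mu W\av{v^2}-\VTr\big[h_{\theta/W}(T(1+v)^2)-h_{\theta/W}(T_0^2)\big]\Big\}.
\end{equation}

\begin{remark}
In~\cite{TH,OH} the amplitudes come from periodic displacements of the atoms, so $t-1$ has mean zero along each row and each column of bonds. Theorem~\ref{th:rigid} also holds under this constraint, with $\cF_0(1)$ in place of $f_0^{\rm u}$. The upper bounds follow from~\eqref{eq:scaling} with the optimal constant $W=1+8/(\pi^2\mu)$, and our trial state satisfies the constraint. In Theorem~\ref{th:soft}, take as many horizontal staircases as vertical ones. Then $t/\av t$ satisfies the constraint, and by~\eqref{eq:scaling} it is a constrained minimizer for the rigidity $\mu\av t=\frac12+\frac74\mu+O(\mu^2)$.
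\end{remark}

\section{Proofs for the soft lattice}\label{sec:soft}

\subsection{Diagonal configurations and staircase coverings}

We call $\{x_1+x_2=n\}$ the $n$-th \emph{layer}, and identify it with $\Z$ through $x_1$. Suppose that $t$ equals $a_n$ on the horizontal bonds and $b_n$ on the vertical bonds between layers $n$ and $n+1$. After a Fourier transform in the layers and a change of phases, $T$ is the direct integral over $p\in(-\pi,\pi)$ of the Jacobi matrices $J_p$ with zero diagonal and off-diagonal entries
\[
\tau_n(p)=|a_n\re^{ip}+b_n| .
\]
These entries are symmetric in $a_n$ and $b_n$. This is the origin of the degeneracy.

\begin{lemma}\label{lem:degenerate}
Let $t$ take one given value on a staircase covering $D$ and another one elsewhere, and let $\varphi$ be continuous. Then $\varphi(T)_{xx}$ is independent of $x$ and $D$. For a bond $xy$, the entry $\varphi(T)_{xy}$ only depends on whether $xy\in D$.
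\end{lemma}

\begin{proof}
For $x$ in layer $n$ we have $\varphi(T)_{xx}=\int\varphi(J_p)_{nn}\frac{\rd p}{2\pi}$. On a horizontal bond between layers $n$ and $n+1$, the entry is $\int\varphi(J_p)_{n,n+1}(a_n+b_n\cos p)\tau_n^{-1}\frac{\rd p}{2\pi}$. On a vertical bond, $a_n$ and $b_n$ are exchanged. We may therefore assume that all the bonds of $D$ are horizontal. The symmetries of this covering act transitively on the sites, on $D$, and on the vertical bonds. A horizontal bond outside $D$ lies in a staircase with $a_n=b_n$, so its entry equals that of a vertical bond.
\end{proof}

\begin{lemma}\label{lem:tiling}
Let $D$ be a set of bonds and let $Q$ be a square with sides parallel to the diagonals. Assume that each site in $Q$ lies in exactly one bond of $D$, and that each plaquette centred in $Q$ has exactly one side in $D$. Then some periodic staircase covering assigns the same bonds to these sites and plaquettes.
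\end{lemma}

\begin{proof}
In the coordinates $(i,j)=(x_1+x_2,x_1-x_2)$, the sites and the centres of plaquettes together form $\Z^2$. The two ends of a bond and its two plaquettes form a $2\times2$ tile. Let $\{i,i+a\}\times\{j,j+b\}$, with $a,b\in\{\pm1\}$, be the tile of $D$ containing $(i,j)\in Q$. Then $a$ alternates along rows and $b$ along columns, so $a=(-1)^i\alpha_j$ and $b=(-1)^j\beta_i$. If $\alpha_j\ne\alpha_{j+1}$ for some $j$, then rows $j$ and $j+1$ share no tile in $Q$, so $\beta$ is constant. Hence $\alpha$ or $\beta$ is constant, and the tiles are arranged in parallel strips of width two. These strips are staircases, and the pattern can be continued periodically.
\end{proof}

The next lemma is needed in Section~\ref{sec:rigid}. It is a transfer matrix form of the one-dimensional reflection argument of Lieb and Nachtergaele~\cite{LN}.

\begin{lemma}\label{lem:diag}
For all $\mu>0$ we have $f_0^{\rm diag}\ge f_0^{(2)}$.
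\end{lemma}

\begin{proof}
Let $\omega>0$ and $M_n:=\left(\begin{smallmatrix}\omega&\tau_n\\ \tau_{n-1}&0\end{smallmatrix}\right)$. The determinant of $\omega+iJ_p$ restricted to $\{1,\dots,N\}$ is the upper left entry of $M_1\cdots M_N$. So the trace per site of $\ln(\omega^2+J_p^2)$ is at most the average of $2\ln\|M_n\|$. Equality holds when $\tau$ is $2$-periodic, since then $M_{n+1}=M_n^T$. We integrate over $p$, and over $\omega$ using
\begin{equation}\label{eq:abs}
|x|=\frac1\pi\int_0^\infty\ln(1+x^2/\omega^2)\,\rd\omega .
\end{equation}
This shows that $\cF_0(t)$ is at least the average of $\cF_0(t^{(n)})$, where $t^{(n)}$ is the $2$-periodic configuration which repeats the two staircases adjacent to layer $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:soft}: Classification of the minimizers}

Let $t$ be a minimizer among the configurations of some period. Sums, traces and counts refer to one period cell $\Lambda$. Put $\varepsilon=\mu/2$, $s=\varepsilon t$, $T=T(s)$ and $g(y)=(\sqrt y-1)^2$. Up to an additive constant, $\varepsilon|\Lambda|\cF_0(t)$ equals
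\[
\cJ:=\sum_x\Big(\rho_x-\varepsilon\sum_{e\ni x}s_e\Big),\qquad\rho_x:=\tfrac12g(T^2)_{xx}.
\]
We will fix a small $\delta>0$, and then take $\varepsilon$ small depending on $\delta$. The constants $c,C$ are independent of $\delta$, $\varepsilon$ and the period. By~\eqref{eq:apriori} we have $0\le s\le2$.

\medskip
\underline{The cost of holes.} Call a site \emph{regular} if one of its bonds has $|s_e-1|\le\delta$ and the other three have $s_e\le\delta$. A \emph{dimer} is a bond with $|s_e-1|\le\delta$ and two regular ends. Let $D$ be the set of dimers. A site which lies in no dimer is a \emph{hole}, and $n_h$ is the number of holes. Each hole is irregular or adjacent to an irregular site.

We have $g(T^2)\ge c(T^2-1)^2$, and $(T^2)_{xy}\ge s_{xz}s_{zy}$ since the amplitudes are nonnegative. So, if $z$ is irregular,
\[
\sum_{|x-z|\le1}\rho_x\ge c\Big(\sum_{e\ni z}s_e^2-1\Big)^2+c\sum_{e,e'\ni z,\ e\ne e'}s_e^2s_{e'}^2\ge c\delta^2 .
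\]
Call a dimer, and its two ends, \emph{far} if both ends are at graph distance more than $10$ from all holes. There are at most $Cn_h$ other sites, and
\begin{equation}\label{eq:near}
\sum_{x\text{ not far}}\rho_x\ge c\delta^2n_h .
\end{equation}

\medskip
\underline{Expansion away from the holes.} Let $T'$ be $T$ with the holes deleted, and define $\rho'_x$ from $T'$. Write $T'=D+R$, where $D$ also denotes the adjacency matrix of the dimers, and $R$ has the entries $r_e=s_e-1_{e\in D}$. Then $D^2=1$ and $|r_e|\le\delta$, so $\|T'^2-1\|\le C\delta$.

On $[0,64]$, the function $g$ differs from its Taylor polynomial of degree $2i-1$ at $y=1$ by at most $C^i(y-1)^{2i}$. If $x$ is at distance more than $2i$ from the holes, a polynomial of degree at most $2i$ has the same $(x,x)$ entry at $T^2$ and at $T'^2$. Hence $|\rho_x-\rho_x'|\le(C\delta)^{2i}$, and $\sum_{x\text{ far}}|\rho_x-\rho'_x|\le C\delta^3n_h$.

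Expanding $g$ in powers of $T'^2-1=DR+RD+R^2$, we get
\[
\rho'_x=\tfrac18\big((DR+RD)^2\big)_{xx}+k_x(r),\qquad k_x=\sum_{m\ge3}k_{x,m}.
\]
Here $k_{x,m}$ is the $(x,x)$ entry of a combination of words in $D$ and $R$, of length at most $2m$ and with $m$ letters $R$. Its coefficients have total size at most $C^m$. So $|k_x|\le C\delta^3$. By H\"older's inequality for traces, the Hessian of $\cK:=\sum_xk_x$ has norm at most $C\delta$ on the set $\{\|r\|_\infty\le\delta\}$.

If $\bar x$ is the partner of $x$, then $(DR+RD)_{xy}=R_{\bar xy}+R_{x\bar y}$. The far sites therefore contribute to $\cJ$ at least
\begin{equation}\label{eq:far}
\sum_{d\text{ far}}q_d(r)+\cK(r)-C\delta^3n_h,\qquad
q_d:=r_d^2-2\varepsilon(1+r_d)+\sum_{e\sim d}\big(\tfrac14r_e^2-\varepsilon r_e\big)+\tfrac12\sum_{\{e,e'\}}r_er_{e'} .
\end{equation}
The first sum in $q_d$ is over the six bonds touching $d$. The second is over the plaquettes containing $d$ and another dimer, with $e,e'$ the two remaining sides.

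\medskip
\underline{The reference amplitudes.} Suppose for a moment that $D$ is a staircase covering, with $r=r_1$ on $D$ and $r=r_0$ elsewhere. By Lemma~\ref{lem:degenerate}, $k_x=k(r_1,r_0)$ is independent of $x$ and $D$. By the same lemma, applied to $Tg'(T^2)$, the derivative $\partial\cK/\partial r_e$ only depends on whether $e\in D$. Since $(r_1,r_0)$ is an arbitrary small vector, both statements hold for each degree $m$ separately.

The value of $\cJ$ per dimer is $r_1^2-2\varepsilon(1+r_1)+\frac32r_0^2-6\varepsilon r_0+2k(r_1,r_0)$. The implicit function theorem gives a critical point
\[
r_1=\varepsilon+O(\varepsilon^2),\qquad r_0=2\varepsilon+O(\varepsilon^2),
\]
which we now fix. Set $t_{\rm s}=(1+r_1)/\varepsilon$ and $t_{\rm w}=r_0/\varepsilon$, and let $j_*=O(\varepsilon)$ be the corresponding value of $\cJ$ per site. Criticality says that $\partial\cK/\partial r_e$ equals $\kappa_e$, where $\kappa_e:=-2(r_1-\varepsilon)$ on $D$ and $\kappa_e:=-(r_0-2\varepsilon)$ elsewhere.

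\medskip
\underline{The cost of all defects.} We return to the general $D$. Let $r^*$ equal $r_1$ on $D$ and $r_0$ on the other bonds of $T'$, and put $w=r-r^*$. Let $n_0$ and $n_2$ count the plaquettes with no dimer and with two dimers. Each dimer lies in two plaquettes, so $n_0=n_2+n_h$. These plaquettes and the holes are the \emph{defects}; their number is $n=2n_h+2n_2$.

By Lemma~\ref{lem:tiling}, the terms of degree $m$ in $k_x$ and in $\cK$ have at $r^*$ the same values and derivatives as for a staircase covering, except within distance $Cm$ of a defect. Consequently
\[
\sum_x|k_x(r^*)-k(r_1,r_0)|\le C\varepsilon^3n,\qquad
\sum_e\Big|\frac{\partial\cK}{\partial r_e}(r^*)-\kappa_e\Big|^2\le C\varepsilon^4n .
\]
Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:K}
\cK(r)\ge(|\Lambda|-n_h)\,k(r_1,r_0)+\sum_e\kappa_ew_e-C\delta\sum_ew_e^2-C\varepsilon^3n .
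\end{equation}
On the other hand,
\[
q_d(r)=2j_*-2k(r_1,r_0)-\kappa_dw_d-\tfrac12\sum_{e\sim d}\kappa_ew_e+w_d^2+\tfrac14\sum_{e\sim d}w_e^2+\tfrac12\sum_{\{e,e'\}}r_er_{e'} .
\]
In the last sum $r_e,r_{e'}\ge0$. Either both are at least $\varepsilon$, or one of $|w_e|,|w_{e'}|$ is at least $\varepsilon/2$. So $\frac18(w_e^2+w_{e'}^2)+\frac12r_er_{e'}\ge c\varepsilon^2$. When we sum over the far dimers, the linear terms cancel those in~\eqref{eq:K}, except on at most $Cn_h$ bonds, where $|w_e|\le2\delta$. Together with~\eqref{eq:near} and~\eqref{eq:far}, this yields
\[
\cJ-|\Lambda|j_*\ge(c\delta^2-C\delta^3-C\varepsilon)\,n_h+(c\varepsilon^2-C\varepsilon^3)\,n_2+(c-C\delta)\sum_ew_e^2 .
\]
For small $\delta$ and then small $\varepsilon$, the three coefficients are positive. Hence $\cJ\ge|\Lambda|j_*$, and equality forces $n=0$ and $w=0$. In that case $D$ is a staircase covering, by Lemma~\ref{lem:tiling} applied to larger and larger squares. Conversely, every periodic staircase covering attains $j_*$. \qed

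\section{Proofs for the rigid lattice}\label{sec:rigid}

For a real periodic $v$ and $\omega>0$, we set
\[
\Phi_\omega(v):=\VTr\big[\ln(\omega^2+T(1+v)^2)-\ln(\omega^2+T_0^2)\big].
\]
By~\eqref{eq:abs} and the product formula for $\cosh$, with $\omega_n=(2n+1)\pi\theta$,
\begin{equation}\label{eq:freq}
\VTr\big[h_\theta(T(1+v)^2)-h_\theta(T_0^2)\big]=
\begin{cases}\frac1\pi\int_0^\infty\Phi_\omega(v)\,\rd\omega&\text{if }\theta=0,\\[2pt]
2\theta\sum_{n\ge0}\Phi_{\omega_n}(v)&\text{if }\theta>0.\end{cases}
\end{equation}
The symbol of $T_0$ is $E(k)=2\cos k_1+2\cos k_2$. Its density of states is at most $C\ln(8/|E|)$ on $[-4,4]$.

\subsection{A concavity bound}

Let $p\in(-\pi,\pi)$ be the momentum in a layer, and $K:=2\cos(p/2)\ge0$. For odd $n$, the blocks of $T=T(1+v)$ between layers are
\[
T_{n,n\pm1}=(K+V_\pm)\,\re^{\pm ip/2}.
\]
Each staircase thus carries an operator of the form
\begin{equation}\label{eq:V}
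V=v'\,\re^{ip/2}+v''\,\re^{-ip/2},
\end{equation}
where the multiplication operators $v',v''$ list the values of $v$ on its two kinds of bonds. For the Fourier coefficients at $q\in(-\pi,\pi]$, we put $s(q):=|\hat v'(q)|^2+|\hat v''(q)|^2$. If $\Av$ denotes the average over staircases, then $\Av\sum_qs(q)=2\av{v^2}$.

When $v$ is $P$-periodic, these operators split into Bloch \emph{fibers}, each spanned by $P$ momenta which are congruent modulo $2\pi/P$. In a fiber, $\tr$ is the trace divided by $P$. On a whole layer, it is the average of this over the fibers. We write $\|X\|_2^2=\tr X^*X=\sum_{p,p'}|X(p,p')|^2$, the sum being normalized in the same way. The quantity $\Phi_\omega$ is also an average over fibers. We need the following functions of $K$:
\[
R:=\sqrt{\omega^2+4K^2},\qquad\sigma:=(\omega R)^{-1/2},\qquad\varrho:=\frac{R-\omega}{R+\omega},\qquad u:=1-\varrho,\qquad f:=\frac{2K}R .
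\]

\begin{lemma}\label{lem:concave}
Choose a periodic unitary $U$ on each staircase. Then, for some $|\lambda_\omega|\le2$,
\[
\Phi_\omega(v)\le\lambda_\omega\av v+\Av\Big[2\tr(uV\sigma^2V^*)+4\|(K+V)\sigma U-K\sigma\|_2^2\Big].
\]
The same bound holds in each fiber.
\end{lemma}

\begin{proof}
We work in a fiber, on the layers $0,\dots,2N$, and let $N\to\infty$ at the end. Let $M$ be the part of $T$ which maps even layers to odd ones. Then $(NP)^{-1}\ln\det(\omega^2+M^*M)$ tends to the trace per site of $\ln(\omega^2+T^2)$. By concavity of $\ln\det$, for every positive definite $G$,
\begin{equation}\label{eq:tangent}
\ln\det(\omega^2+M^*M)\le\Tr\big[(\omega^2+M^*M)G-1\big]-\ln\det G .
\end{equation}
We take for $G$ the covariance of $\xi=(\sigma\zeta_0,\sigma\zeta_2,\dots,\sigma\zeta_{2N})$, where, for odd $n$,
\[
U_+^*\re^{ip/2}\zeta_{n+1}=-\varrho\,U_-^*\re^{-ip/2}\zeta_{n-1}+(1-\varrho^2)^{1/2}\eta_n .
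\]
Here $U_\pm$ belong to the two staircases adjacent to layer $n$, and $\zeta_0,\eta_1,\eta_3,\dots$ are independent standard complex Gaussian vectors. Each $\zeta_n$ is standard. So $\Tr G$ and $\det G=(\det\sigma^2)^{N+1}\det(1-\varrho^2)^N$ do not depend on the unitaries.

Put $X=(K+V)\sigma U$ and $Y=X-K\sigma$ on each staircase. Then
\begin{align*}
P^{-1}\mathbb E|(M\xi)_n|^2&=\sum_\pm\tr(X_\pm uX_\pm^*)+\tr\big[(Y_+-Y_-)\varrho(Y_+-Y_-)^*\big]\\
&\le\sum_\pm\big[\tr(X_\pm uX_\pm^*)+2\tr(Y_\pm\varrho Y_\pm^*)\big].
\end{align*}
Since $K\sigma$ commutes with $u$, we have $\tr(XuX^*)-\tr(uXX^*)=\tr(\varrho YY^*)-\tr(Y\varrho Y^*)$. As $0\le\varrho\le1$, each bracket in the last sum is at most
\[
\tr(uXX^*)+2\|Y\|_2^2=\tr(uK^2\sigma^2)+2\,\mathrm{Re}\tr(uK\sigma^2V)+\tr(uV\sigma^2V^*)+2\|Y\|_2^2 .
\]
Now $\omega^2\sigma^2+2uK^2\sigma^2=1$ and $\sigma^2(1-\varrho^2)=4/(R+\omega)^2$. So the terms of~\eqref{eq:tangent} which contain neither $V$ nor $Y$ give, per site,
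\begin{equation}\label{eq:free}
2\tr\ln\frac{R+\omega}2=\tr\int_0^{2\pi}\ln(\omega^2+4K^2\cos^2\phi)\frac{\rd\phi}{2\pi},
\end{equation}
which is exactly the value for $T_0$. Finally, the terms linear in $V$ average to $4\av v\tr(uK^2\sigma^2)$, and $0\le uK^2\sigma^2\le\frac12$.
\end{proof}

The minimum over $U$ of the norm in this lemma is a Bures distance. We only need an approximate minimizer $U=\re^A$, with $A^*=-A$. Multiplication on the right by $\re^{-A}$ shows that
\begin{equation}\label{eq:expA}
\|(K+V)\sigma\re^A-K\sigma\|_2\le\|V\sigma+K\sigma A\|_2+\|A\|\,\|K\sigma A\|_2 .
\end{equation}
Let $\cB(V)$ be the minimum of $\|V\sigma+K\sigma A\|_2^2$, and let $A_0(V)$ be the minimizer. It is defined in every fiber where $K>0$, and it is real-linear in $V$. The problem decouples into pairs of entries $(p,p')$, $(p',p)$. Writing $K',f'$ for the values at $p'$, we find
\begin{equation}\label{eq:B}
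\cB(V)=\frac1{4\omega}\sum_{p,p'}\frac{|f'\,V(p,p')+f\,V^*(p,p')|^2}{Kf+K'f'} .
\end{equation}
For $\kappa>0$, let $A_\kappa(V)$ be the compression of $A_0(V)$ to $\{K\ge\kappa\}$.

\begin{lemma}\label{lem:A}
In each fiber, $\|A_\kappa\|\le\|V\|/\kappa$ and $\|K\sigma A_\kappa\|_2\le\|V\sigma\|_2$. On a whole layer, for $\omega\le1$,
\[
\|K\sigma(A_0-A_\kappa)\|_2^2\le C\omega^{-1}\ln(1+\kappa/\omega)\sum_qs(q).
\]
\end{lemma}

\begin{proof}
On $\{K\ge\kappa\}$, put $S=K\sigma$. The Euler--Lagrange equation is $S^2A+AS^2=-S(VK^{-1}-K^{-1}V^*)S$, so
\[
A_\kappa=-\int_0^\infty S\re^{-yS^2}(VK^{-1}-K^{-1}V^*)S\re^{-yS^2}\,\rd y .
\]
Since $\int_0^\infty S^2\re^{-2yS^2}\rd y=\frac12$, the first bound follows by Cauchy--Schwarz. On each pair of entries, $-K\sigma A_0$ is an orthogonal projection of $V\sigma$. This gives the second bound. It also bounds $\|K\sigma(A_0-A_\kappa)\|_2^2$ by the sum of $|V(p,p')|^2\sigma(p')^2$ over $\min(K,K')<\kappa$. Each row and column of $V$ has squared norm at most $2\sum_qs(q)$, and $\sigma$ decreases with $K$. So this sum is at most $C\sum_qs(q)\int_{K<\kappa}\sigma^2\,\rd p$.
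\end{proof}

The quadratic part of the bound in Lemma~\ref{lem:concave} is the nonnegative form
\[
\cQ_\omega(V):=2\tr(uV\sigma^2V^*)+4\cB(V).
\]
It contains no logarithm of $\omega$. The computation is in Appendix~\ref{app}.

\begin{lemma}\label{lem:Q}
Let $0<\omega\le1$ and $\gamma_\omega(q):=\omega^{1/2}+\min(|q|/\omega,\omega/|q|)^{1/4}$. Then
\[
\cQ_\omega(V)\le\frac4{\pi\omega}\sum_q\big(1+C\gamma_\omega(q)\big)s(q).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{th:rigid}: Failure of the proposed patterns}

We prove here the lower bound in~\eqref{eq:gain}, and~\eqref{eq:restricted}. The upper bound in~\eqref{eq:gain} is obtained in Section~\ref{sec:temp}.

\medskip
\underline{A distortion with many scales.} Let $J$ be a large odd integer. For the integers $j\in[J/4,3J/4]$, put
\[
q_j=\pi2^{-j},\qquad q_j'=\pi2^{j-J},\qquad Q_j=(q_j+q_j',\,q_j-q_j'),\qquad\Delta:=q_jq_j'=\pi^22^{-J}.
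\]
With $x_e$ the midpoint of $e$ and $\alpha>0$, define
\[
v_e:=\pm2\alpha\sum_j\cos(Q_j\cdot x_e),
\]
where the sign is $+$ on horizontal bonds and $-$ on vertical ones. This $v$ is periodic, and has mean zero along each row and column. Each $j$ contributes $2\alpha^2$ to $\av{v^2}$.

Near the saddle point $(\pi,0)$ we write $k=(\pi+a+b,a-b)$. Then $E=4\sin a\sin b$ and $\rd k=2\,\rd a\,\rd b$. The operator $H:=T(v)$ couples the two momenta with coordinates $(a,b)\pm\frac12(q_j,q_j')$, and the matrix element is $-4\alpha\cos a\cos b$. We say that these two momenta are \emph{paired} if
\[
4q_j\le|a|\le\tfrac12,\quad|b|\le\tfrac12q_j'-\Delta/|a|,\qquad\text{or}\qquad
4q_j'\le|b|\le\tfrac12,\quad|a|\le\tfrac12q_j-\Delta/|b| .
\]
We also pair their translates by $(\pi,\pi)$, for which $E$ and $H$ change sign. Paired momenta have energies $E,E'$ of opposite signs, with $|E|,|E'|\ge c\Delta$. For the first kind of pair,
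\[
c|a|q_j'\le|E|+|E'|\le4(|a|+q_j/2)\,q_j',
\]
and symmetrically for the second.

As in the usual Peierls argument, we mix paired states. Let $Z(k,k'):=2H(k,k')/(|E|+|E'|)$ if $k,k'$ are paired, and $Z(k,k'):=0$ otherwise. Put $z(k):=\sum_{k'}|Z(k,k')|$. A momentum with coordinates $(a,b)$ lies in at most two pairs of the first kind for each $j$, and only if $q'_j\ge|b|$. Summing a geometric series, and doing the same for the second kind, we get $z\le C\alpha/|E|$. Moreover $z=0$ unless $|E|\ge c\Delta$. We take $\alpha=c_0\Delta$, with $c_0$ small. Then
\begin{equation}\label{eq:z}
\|Z\|\le\sup z\le1,\qquad
\int\sum_{k'}|Z^n(k,k')|\,\rd k\le\int z^2\,\rd k\le C\alpha^2J/\Delta\quad(n\ge2).
\end{equation}

The self-adjoint operator $Z$ anticommutes with $\Gamma_0:=\operatorname{sign}T_0$. Hence $\Gamma:=\Gamma_0(1-\frac12Z^2-\frac12Z^4)+Z$ satisfies $\Gamma^2\le1$, and $\VTr|T_0+H|\ge\VTr(T_0+H)\Gamma$. We have $\VTr T_0Z=\VTr H\Gamma_0=0$ and $\VTr HZ=\VTr|T_0|Z^2=2\cS$, where
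\[
\cS:=\int\sum_{k'\text{ paired with }k}\frac{|H(k,k')|^2}{|E|+|E'|}\,\frac{\rd k}{(2\pi)^2}.
\]
The entries of $H$ and of $|T_0|Z$ are at most $8\alpha$ in modulus. By~\eqref{eq:z}, the remaining terms $\VTr|T_0|Z^4$ and $\VTr H\Gamma_0(Z^2+Z^4)$ are therefore $O(\alpha^3J/\Delta)=O(\av{v^2})$.

There are two saddle points, and each pair is counted twice. So, for each $j$, the pairs of the first kind contribute to $\cS$ at least
\[
\frac{8\alpha^2}{\pi^2}\int_{4q_j\le|a|\le1/2}\frac{(1-2q_j/|a|)(1-a^2-q_j'^2)}{|a|+q_j/2}\,\rd a\ge\frac{16\alpha^2}{\pi^2}\Big(\ln\frac1{q_j}-C\Big).
\]
The second kind gives the same with $q'_j$. Altogether,
\[
\VTr|T(1+v)|-\VTr|T_0|\ge\Big(\frac8{\pi^2}\ln\frac1\Delta-C\Big)\av{v^2},\qquad\av{v^2}\ge cJ\Delta^2 .
\]
Let $W=1+O(1/\mu)$ be the optimal constant configuration. We choose the smallest odd $J$ for which the bracket exceeds $\mu W+1$. Then $\Delta\ge c\re^{-\pi^2\mu/8}$, $J\ge c\mu$, and $|v|\le1$ for large $\mu$. Now~\eqref{eq:scaling} gives the lower bound in~\eqref{eq:gain}.

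\medskip
\underline{Distortions of bounded period.} In this step the constants depend on $P$. Let $v\neq0$ be $P$-periodic, with $\av v=0$ and $m:=\|v\|_\infty\le1$. Note that $\av{v^2}\le m^2\le C\av{v^2}$. We claim that
\begin{equation}\label{eq:periodP}
\VTr|T(1+v)|-\VTr|T_0|\le\Big(\frac8{\pi^2}\ln\frac1m+C\Big)\av{v^2}.
\end{equation}
Let $\kappa$ be the smallest value of $K$ in a fiber. The fraction of fibers with $\kappa\le y$ is at most $Cy$. In any fiber the trace of $|T|$ per site changes by at most $4m$. So the fibers with $\kappa<m$ contribute $O(m^2)$.

Consider a fiber with $\kappa\ge m$. For $\omega\ge1$, Lemma~\ref{lem:concave} with $U=1$ gives $\Phi_\omega\le Cm^2/\omega^2$. For $\omega\le1$, we take $U=\re^{A_0}$. By~\eqref{eq:expA} and Lemma~\ref{lem:A}, in this fiber,
\begin{equation}\label{eq:fiber}
\Phi_\omega\le\Av\cQ_\omega+\frac{Cm^3}{\kappa\,\omega(\omega+\kappa)},\qquad
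\cQ_\omega\le Cm^2\Big(\frac1\omega+\frac1{\kappa^2}\Big).
\end{equation}
The second bound uses $\|u\|\,\|\sigma^2\|\le C/\kappa^2$ and~\eqref{eq:B}, where $K+K'\ge c$ for $p\ne p'$, and $|\mathrm{Re}\,V(p,p)|\le mK$.

Set $\omega_*:=m\max(\kappa/2,m/\kappa)^{1/2}\le m$. The trace of $\ln(\omega^2+T^2)$ increases with $\omega$, and the derivative of~\eqref{eq:free} is $2\tr R^{-1}\le1/\kappa$. So $\Phi_\omega\le\Phi_{\omega_*}+\omega_*/\kappa$ for $\omega<\omega_*$. With~\eqref{eq:fiber}, we obtain
\[
\int_0^\infty\Phi_\omega\,\rd\omega\le\int_m^1\Av\cQ_\omega\,\rd\omega+Cm^2\Big(1+\ln\frac2\kappa+\frac m{\kappa^2}\ln\frac{2\kappa}m\Big).
\]
The average of the last bracket over the fibers with $\kappa\ge m$ is bounded. Since $\cQ_\omega\ge0$, we may average the first term over all fibers. Lemma~\ref{lem:Q} and $\int_0^1\gamma_\omega(q)\,\rd\omega/\omega\le C$ then give~\eqref{eq:periodP}.

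Write a $P$-periodic minimizer as $t=W(1+v)$ with $\av v=0$. By~\eqref{eq:apriori}, $|\mu W-\mu|\le2$, and $m\le1$ if $\mu\ge6$. Equations~\eqref{eq:scaling} and~\eqref{eq:periodP} imply
\[
f_0^{\rm u}-f_0^{(P)}\le W\sup_{y>0}\,y^2\Big(\frac8{\pi^2}\ln\frac1y+C-\mu\Big)\le C_P\,\re^{-\pi^2\mu/4}.
\]
The bound for $f_0^{\rm diag}$ follows from Lemma~\ref{lem:diag}. This proves~\eqref{eq:restricted}.

\subsection{Proof of Theorem~\ref{th:temp}: Location of the critical temperature}\label{sec:temp}

We now need a bound which is uniform in the period.

\begin{proposition}\label{prop:uniform}
There are $\ell_0,C>0$ such that, if $\ell\ge\ell_0$, $\theta\ge\re^{-\ell}$, and $v$ is periodic with $\av v=0$ and $|v|\le1$, then
\[
\VTr\big[h_\theta(T(1+v)^2)-h_\theta(T_0^2)\big]\le\Big(\frac8{\pi^2}\ell+C\ln^2\ell\Big)\av{v^2}.
\]
\end{proposition}

\begin{proof}
We use~\eqref{eq:freq}. Lemma~\ref{lem:concave} with $U=1$ gives $\Phi_\omega\le C\av{v^2}/\omega^2$, so the frequencies above $1$ contribute at most $C\av{v^2}$. Every other frequency $\omega$ lies in an interval $(2^{-j-1},2^{-j}]$ with $0\le j\le2\ell$. We split $v=v_{\rm s}+v_{\rm m}+v_{\rm l}$ according to
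\[
|v_e|\le2^{-j}\ell^{-3},\qquad2^{-j}\ell^{-3}<|v_e|\le2^{-j}\ell^6,\qquad|v_e|>2^{-j}\ell^6,
\]
and we set $v^{(j)}:=v_{\rm s}+v_{\rm m}$. Note that $\av{|v_{\rm l}|}\le\av{v^2}/(\ell^6\omega)$.

\medskip
\underline{Large amplitudes.} We claim that
\begin{equation}\label{eq:large}
\Phi_\omega(v)\le\Phi_\omega(v^{(j)})+C\av{v^2}/(\ell\omega).
\end{equation}
Let $\Omega=\ell^3\omega$ and $g=(\Omega^2+T_0^2)^{-1/2}$. The bound on the density of states gives $g_{xx}\le C\ell^2$ and $(g^2)_{xx}\le C\ell/\Omega$. So $X:=g^{1/2}T(v^{(j)})g^{1/2}$ satisfies $\VTr X^2\le\VTr\big[g^2T(v^{(j)})^2\big]\le C\ell\av{v^2}/\Omega$.

The self-adjoint operator $F:=g^{-1/2}X1_{|X|>1/2}\,g^{-1/2}$ has norm at most $C\re^\ell$, and rank per site at most $4\VTr X^2$. The function $\ln(\omega^2+x^2)$ has variation at most $C\ell$ on $|x|\le C\re^\ell$. By interlacing, subtracting $F$ from $T(1+v)$ or from $T(1+v^{(j)})$ changes $\Phi_\omega$ by at most $C\ell^2\av{v^2}/\Omega$, which is allowed in~\eqref{eq:large}.

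Let $G_y:=(T(1+v^{(j)})-F+iy)^{-1}$. The operator $g^{1/2}G_\Omega^{-1}g^{1/2}$ is a unitary plus an operator of norm at most $\frac12$. So $\|g^{-1/2}G_\Omega g^{-1/2}\|\le2$, and $\Omega|G_\Omega|^2=-\mathrm{Im}\,G_\Omega\le2g$. The normal operator $G_\omega-G_\Omega$ satisfies
\[
|G_\omega-G_\Omega|\le\frac{\Omega^2}\omega|G_\Omega|^2\le2\ell^3g .
\]
Hence $\|g^{-1/2}G_\omega g^{-1/2}\|\le4\ell^3$. We apply $\ln|\det(1+Y)|\le\Tr|Y|$ in the two-dimensional Bloch decomposition. Adding $T(v_{\rm l})$ then raises $\Phi_\omega$ by at most
\[
8\ell^3\,\VTr\big|g^{1/2}T(v_{\rm l})g^{1/2}\big|\le C\ell^5\av{|v_{\rm l}|}\le C\av{v^2}/(\ell\omega).
\]
This proves~\eqref{eq:large}.

\medskip
\underline{Small and medium amplitudes.} Let $V=V_{\rm s}+V_{\rm m}$ be the operator~\eqref{eq:V} for $v^{(j)}$. We apply Lemma~\ref{lem:concave} with $U=\re^A$ and
\[
A:=A_{\omega/\ell}(V_{\rm s})+A_{\omega\ell^8}(V_{\rm m}).
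\]
By Lemma~\ref{lem:A}, $\|A\|\le C\ell^{-2}$, and both $\Av\|V\sigma\|_2^2$ and $\Av\|K\sigma A\|_2^2$ are at most $C\ell\av{v^2}/\omega$. Moreover $\|V\sigma+K\sigma A\|_2^2=\cB(V)+\|K\sigma(A-A_0(V))\|_2^2$, and the last term is controlled by the same lemma. Finally $|\av{v^{(j)}}|\le\av{|v_{\rm l}|}$. Using~\eqref{eq:expA}, \eqref{eq:large} and Lemma~\ref{lem:Q}, we get
\begin{equation}\label{eq:Phi}
\omega\,\Phi_\omega(v)\le\Big(\frac8\pi+\frac C\ell\Big)\av{v^2}+C\ln\ell\,\av{v_{\rm m}^2}+CN_j(v^{(j)})^2 .
\end{equation}
Here $N_j$ is the seminorm given by $N_j(w)^2:=\Av\sum_q\gamma_{2^{-j}}(q)s(q)$, with $s$ computed from $w$.

\medskip
\underline{The sum over frequencies.} We have $2\theta\sum_{\omega_n\le1}\omega_n^{-1}\le\ell/\pi+C$, and each dyadic interval contributes at most $C$ to this sum. A bond is medium for at most $C\ln\ell$ values of $j$. So the first two terms of~\eqref{eq:Phi} give the announced bound.

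For the last term we use the Rademacher--Menshov argument. For any fixed $w$ we have $\sum_jN_j(w)^2\le C\av{w^2}$. Write $v^{(j)}=\sum_{j\le i\le2\ell}w_i$, where the $w_i$ have disjoint supports. For a dyadic interval $I\subset[0,2\ell]$ of integers, let $w_I=\sum_{i\in I}w_i$. Each $v^{(j)}$ is a sum of at most $C\ln\ell$ of the $w_I$, and each $i$ lies in at most $C\ln\ell$ intervals. Hence
\[
\sum_jN_j(v^{(j)})^2\le C\ln\ell\sum_I\sum_jN_j(w_I)^2\le C\ln\ell\sum_I\av{w_I^2}\le C\ln^2\ell\,\av{v^2}.\qedhere
\]
\end{proof}

We can now conclude. Take $\ell=\pi^2\mu/8-C_1\ln^2\mu$ with $C_1$ large, and $\theta\ge2\re^{-\ell}$. Let $t=W(1+v)$, with $\av v=0$, minimize $\cF_\theta$ for some period. By~\eqref{eq:apriori}, \eqref{eq:scaling} and Proposition~\ref{prop:uniform}, we have $\cF_\theta(t)-\cF_\theta(W)\ge W\av{v^2}$ for large $\mu$. So $v=0$. This proves the second part of Theorem~\ref{th:temp}.

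Next, $h_\theta(x^2)-|x|=2\theta\ln(1+\re^{-|x|/\theta})\ge0$. Thus $f_0\ge f_\theta$. For $0<\theta\le\frac12$, the bound on the density of states also gives $f_0^{\rm u}-f_\theta^{\rm u}\le C\theta^2\ln(1/\theta)$. Therefore
\[
f_\theta=f_\theta^{\rm u}\quad\Longrightarrow\quad f_0^{\rm u}-f_0\le C\theta^2\ln(1/\theta).
\]
With $\theta=2\re^{-\ell}$, this is the upper bound in~\eqref{eq:gain}. For $\theta\le c\re^{-\pi^2\mu/8}$ with $c$ small, the conclusion contradicts the lower bound in~\eqref{eq:gain}, so $f_\theta<f_\theta^{\rm u}$. The proofs of Theorems~\ref{th:rigid} and~\ref{th:temp} are complete. \qed

\appendix
\section{Estimate of the quadratic form}\label{app}

We prove Lemma~\ref{lem:Q}. Both terms of $\cQ_\omega$ are sums over $q$ of integrals $\int\frac{\rd p'}{2\pi}$, in which $p\equiv p'+q$ modulo $2\pi$ and
\[
V(p,p')=\hat v'(q)\re^{ip'/2}+\hat v''(q)\re^{-ip'/2},\qquad V^*(p,p')=\hat v'(q)\re^{-ip/2}+\hat v''(q)\re^{ip/2}.
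\]
We fix $q$ and bound its contribution. Write $s=s(q)$, $d=\min(|q|/\omega,\omega/|q|)$, and
\[
s_\pm:=|\hat v'(q)\re^{-iq/4}\pm\hat v''(q)\re^{iq/4}|^2,\qquad\text{so that}\quad s_++s_-=2s .
\]
We will use that $|K-K'|\le|q|$ and $K+K'\ge c|q|$.

\medskip
\underline{The term $\cB$.} Let $V_{\rm h}=(V+V^*)/2$ and $V_{\rm a}=(V-V^*)/2$. The numerator in~\eqref{eq:B} is $|(f+f')V_{\rm h}+(f'-f)V_{\rm a}|^2$. Since $f$ increases with $K$, the denominator is at least $\frac12(K+K')(f+f')$. So the contribution of $q$ to $\omega\cB$ is at most $(\sqrt{I_1}+\sqrt{I_2})^2$, where
\[
I_1:=\int\frac{f+f'}2\,\frac{|V_{\rm h}(p,p')|^2}{K+K'}\frac{\rd p'}{2\pi},\qquad I_2:=Cs\int\frac{|f-f'|}{K+K'}\,\rd p' .
\]
The difference $\tilde q=p-p'$ equals either $q$ or $q\mp2\pi$, and
\[
V_{\rm h}(p,p')=\cos\frac{p+p'}4\,\big(\hat v'\re^{-i\tilde q/4}+\hat v''\re^{i\tilde q/4}\big),\qquad K+K'=4\cos\frac{p+p'}4\cos\frac{\tilde q}4 .
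\]
For fixed $\tilde q$ the range of integration is $|p+p'|<2\pi-|\tilde q|$, on which $\int\cos\frac{p+p'}4\,\rd p'=4\cos\frac{\tilde q}4$. The range with $\tilde q=q$ thus contributes at most $s_+/(2\pi)$. On the other range we have $K,K'\le|q|$. Since $f\le\min(1,2K/\omega)$, we obtain
\[
I_1\le\frac1{2\pi}\Big(s_++\min\Big(1,\frac{2|q|}\omega\Big)s_-\Big).
\]
If $|q|\ge\omega$, then $\int(1-f)\,\rd p\le C\omega$ gives $I_2\le Csd$. If $0<|q|<\omega$, then $|f-f'|\le C|q|\omega^2/(\omega+K')^3$ gives $I_2\le Csd\ln(2/d)$. For $q=0$ we have $I_2=0$. In all cases $I_2\le Csd^{1/2}$, so $q$ contributes to $4\cB$ at most
\begin{equation}\label{eq:A1}
\frac2{\pi\omega}\big(s_++1_{|q|\ge\omega}\,s_-+Csd^{1/4}\big).
\end{equation}

\medskip
\underline{The other term.} The contribution of $q$ is $2\int u(p)\sigma(p')^2|V(p,p')|^2\frac{\rd p'}{2\pi}$. If $|q|\ge\omega$, this is at most
\[
Cs\int\frac{\rd p'}{(\omega+K)(\omega+K')}\le\frac{Cs}{|q|}\ln\frac{2|q|}\omega\le\frac{Csd^{1/2}}\omega .
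\]
If $|q|<\omega$, then $u(p)\le(1+Cd)u(p')$ and $|V(p,p')|^2\le s_-+Cs(K'+|q|)$. Moreover $u\sigma^2=2/(R(R+\omega))$, whose integral over $K\in(0,\infty)$ is $1/\omega$. Since $|\rd K/\rd p|=1+O(K^2)$ near $p=\pm\pi$, it follows that
\[
\int u\sigma^2\frac{\rd p}{2\pi}\le\frac1{\pi\omega}+C,\qquad\int u\sigma^2K\,\rd p\le C\ln\frac2\omega .
\]
In both cases, the contribution of $q$ is therefore at most
\begin{equation}\label{eq:A2}
\frac2{\pi\omega}\big(1_{|q|<\omega}\,s_-+Cs\gamma_\omega(q)\big).
\end{equation}
Adding~\eqref{eq:A1} and~\eqref{eq:A2}, and using $s_++s_-=2s$, proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{CO} S.~Chiba and Y.~Ono, \emph{Multi-modes phonon softening in two-dimensional electron-lattice system}, arXiv:cond-mat/0307091.

\bibitem{FL} R.~L. Frank and E.~H. Lieb, \emph{Possible lattice distortions in the Hubbard model for graphene}, Phys. Rev. Lett. 107 (2011), 066801.

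\bibitem{GKS} D.~Gontier, A.~E.~K. Kouande and \'E.~S\'er\'e, \emph{Phase transition in the Peierls model for polyacetylene}, arXiv:2211.09588.

\bibitem{GRS} D.~Gontier, T.~Roussign\'e and \'E.~S\'er\'e, \emph{Peierls instability in hexagonal lattices}, arXiv:2510.24230.

\bibitem{GHA} A.~G\"otz, M.~Hohenadler and F.~F. Assaad, \emph{Phases and exotic phase transitions of a two-dimensional Su-Schrieffer-Heeger model}, arXiv:2307.07613.

\bibitem{HO} T.~Hamano and Y.~Ono, \emph{Degeneracy of ground state in two-dimensional electron-lattice system}, arXiv:cond-mat/0104484.

\bibitem{HM} T.~Holder and W.~Metzner, \emph{Incommensurate nematic fluctuations in two dimensional metals}, arXiv:1202.0497.

\bibitem{KL} T.~Kennedy and E.~H. Lieb, \emph{Proof of the Peierls instability in one dimension}, Phys. Rev. Lett. 59 (1987), 1309--1312.

\bibitem{L} E.~H. Lieb, \emph{Flux phase of the half-filled band}, Phys. Rev. Lett. 73 (1994), 2158--2161.

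\bibitem{LN} E.~H. Lieb and B.~Nachtergaele, \emph{Stability of the Peierls instability for ring-shaped molecules}, Phys. Rev. B 51 (1995), 4777--4791.

\bibitem{M} S.~Mazumdar, \emph{Comment on ``Peierls instability in the two-dimensional half-filled Hubbard model''}, Phys. Rev. B 39 (1989), 12324.

\bibitem{OH} Y.~Ono and T.~Hamano, \emph{Peierls distortion in two-dimensional tight-binding model}, J. Phys. Soc. Japan 69 (2000), 1769.

\bibitem{TH} S.~Tang and J.~E. Hirsch, \emph{Peierls instability in the two-dimensional half-filled Hubbard model}, Phys. Rev. B 37 (1988), 9546.

\bibitem{X} B.~Xing, W.-T. Chiu, D.~Poletti, R.~T. Scalettar and G.~Batrouni, \emph{Quantum Monte Carlo simulations of the 2D Su-Schrieffer-Heeger model}, arXiv:2005.09673.

\bibitem{Y} Q.~Yuan, \emph{A study of Peierls instabilities for a two-dimensional $t$-$t'$ model}, arXiv:cond-mat/0112481.

\end{thebibliography}

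\end{document}
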